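\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathfrak X}
\newcommand{\ii}{\textup{i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Point spectrum of the complex rational van Diejen model]
{Pure point spectrum of \\ the complex rational van Diejen model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complex rational van Diejen $N$-body Hamiltonian with eight external couplings is shown to have
a complete orthonormal system of eigenfunctions, although its configuration space is not compact.
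This holds for every $N$ and for an open set of all nine real couplings, which contains an open part
of the balanced family of Sarkissian and Spiridonov. In a subdomain of couplings the spectrum is
invariant, up to a shift, under the Weyl group $W(E_8)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The relativistic many-body systems of Ruijsenaars and Schneider \cite{RS,R87} belong to a hierarchy
headed by van Diejen's elliptic model with nine couplings \cite{vD,KH}. Its trigonometric, hyperbolic
and rational limits have been known for a long time \cite{vD2}. Sarkissian and Spiridonov \cite{SS}
found one more limit, related to the hypergeometric functions over the field of complex numbers.
In it each particle has one continuous and one discrete coordinate, and the Schr\"odinger equation
is a difference equation in the former and a recurrence relation in the latter. They derived the
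Hamiltonian and the scalar product. They also gave two explicit solutions: the constant function and, for one
particle with special couplings and energy, a complex hypergeometric integral. The spectrum was
not determined.

Spectral theorems at the complex level are known for simpler one-variable operators. These are the
Wilson type operators of Molchanov and Neretin \cite{MN} and the two-particle Ruijsenaars model
\cite{BSS1}, and in both cases the spectrum is continuous. At the elliptic level, where the configuration
space is compact, Ruijsenaars \cite{R15} diagonalized the one-particle van Diejen operator by means of
a Hilbert--Schmidt operator and discovered the $W(E_8)$ symmetry of its spectrum. For several particles,
special eigenfunctions were constructed in \cite{AN} and, for the root system $A$ and small nome, in
\cite{LNS}. To our knowledge the spectral type of the complex model with eight external couplings
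was unknown even for $N=1$. We show that it is pure point for every $N$.

Let $\X_\CC$ be the group of pairs $(z,z')\in\CC^2$ with $z-z'\in\Z$. We write
$$
z=\frac m2+\ii\nu,\qquad z'=-\frac m2+\ii\nu,\qquad m\in\Z,
$$
and denote a pair simply by $z$. The one-particle configuration space $\X$ is the subgroup with
$\nu\in\R$, equipped with the measure $\int dz=\sum_m\int d\nu$. A point of $\X$ is determined by the complex
number $z$, and $|z|^2=-zz'$. For $0<\alpha<1$ put
$$
\gamma_\alpha(z)=(-1)^m\frac{\Gamma(\alpha+z)\Gamma(\alpha-z)}{\Gamma(1-\alpha-z')\Gamma(1-\alpha+z')}.
$$
On $\X$ this is $|\Gamma(\alpha+z)/\Gamma(1-\alpha-z')|^2>0$, the squared modulus of the complex gamma
function. One has $\gamma_{1-\alpha}=1/\gamma_\alpha$, and the poles of $\gamma_\alpha$ satisfy
$\re\nu=0$, $|\im\nu|\geq\alpha$. As usual, the sign $\pm$ in an argument means the product over both signs.

The model depends on couplings $g,a_1,\ldots,a_8\in(0,1)$. Its Hilbert space $\mathcal H_a$ consists
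of the functions on $\X^N$ that are invariant under the group $W$ of permutations and sign changes
and are square integrable with the weight
\begin{gather}\label{weight}
w_a(z)=\Delta_g(z)\prod_{j=1}^N\prod_{l=1}^8\gamma_{a_l}(z_j),\\ \nonumber
\Delta_g(z)=\prod_{j<k}|z_j\pm z_k|^2\gamma_g(z_j\pm z_k)\prod_{j=1}^N|2z_j|^2 .
\end{gather}
Let $T_j$ be the shift $(z_j,z_j')\to(z_j+1,z_j')$, that is, $m_j\to m_j+1$, $\nu_j\to\nu_j-\ii/2$.
The Hamiltonian is
\begin{gather}\label{H}
H=\sum_{j=1}^N\Big(A_j(z)(T_j-1)+A_j(-z)(T_j^{-1}-1)\Big)+U(z),\\ \nonumber
A_j(z)=\frac{\prod_{l=1}^8(z_j+a_l)}{2z_j(2z_j+1)}\prod_{k\neq j}\frac{(z_j+g)^2-z_k^2}{z_j^2-z_k^2}.
\end{gather}
Here $U$ is the coefficient of $u^{-1}$ in the expansion at $u=\infty$ of
\begin{equation}\label{U}
\frac{2\delta\prod_{l=1}^8(u+a_l)}{g(2u+g)(u+\delta+\frac12)^2}\prod_{j=1}^N\frac{(u+g)^2-z_j^2}{u^2-z_j^2},
\qquad 4\delta=\sum_{l=1}^8a_l+(2N-2)g-2 .
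\end{equation}
It is a polynomial of degree at most four, and it vanishes under the balancing condition $\delta=0$. In that case
\eqref{H} is exactly the Hamiltonian of \cite{SS}, and \eqref{weight} is the measure given there, in
the sector $r=r_l=\mu=0$ of that paper. We denote by $H'$ the operator obtained from $H$ by interchanging the roles of $z_j$ and
$z_j'$. It commutes with $H$ and is its formal adjoint. Both operators act on functions defined on the set
$$
\mathcal U=\{z\in\X_\CC^N:\ \re\nu_j\neq0,\ \ \re\nu_j\neq\pm\re\nu_k\ \ (j\neq k)\}.
$$

We call the couplings \emph{reduced} if
\begin{equation}\label{red}
(N-1)g_*<2c<1-Ng_*,\qquad b_l:=1-c-a_l>0\quad(l=1,\ldots,8),
\end{equation}
where
$$
c=1-\frac14\sum_{l=1}^8a_l,\qquad g_*=\min(g,1-g).
$$
We call them \emph{admissible} if they become reduced after an even number of \emph{flips} $a_l\to1-a_l$. For $N=1$ the
parameter $g$ affects only an additive constant in $H$, and the first condition is to be read as $0<2c<1$.

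\begin{theorem}\label{main}
Let $N\geq1$ and let the couplings be admissible. Then $\mathcal H_a$ has an orthonormal basis of real-valued,
real-analytic functions $\psi_n$ which continue holomorphically to $\mathcal U$ and satisfy there
$$
H\psi_n=E_n\psi_n,\qquad H'\psi_n=\overline{E_n}\,\psi_n .
$$
The normal operator $\hat H$ defined by $\hat H\psi_n=E_n\psi_n$ agrees with $H$ on a dense subspace.
It commutes with a compact injective integral operator whose kernel is a complex hypergeometric integral.
\end{theorem}

For the balanced Hamiltonian of \cite{SS} one flips $a_5,\ldots,a_8$. The theorem then applies whenever
$$
c=\tfrac14(a_5+\cdots+a_8-a_1-\cdots-a_4)
$$
satisfies $(N-1)g<2c<1-Ng$ and $c<a_5,\ldots,a_8$. For each $0<g<1/(2N-1)$ this is a nonempty open subset of the
hyperplane $\delta=0$. For comparison, on this hyperplane the positivity of the $a_l$ already forces $(N-1)g<1$.

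\begin{theorem}\label{E8}
The operator $\hat H$ does not depend on the flips chosen in its construction.
Let $\eta\in\R^8$ have length less than $1/2$ and be orthogonal to no root of $E_8$. For $N>1$ let $g_*$ be
sufficiently small, depending on $N$ and $\eta$. Then the couplings $a_l=\frac12+(s\eta)_l$, $s\in W(E_8)$,
are all admissible, and the corresponding operators $\hat H$ are unitarily equivalent up to additive constants.
\end{theorem}

The idea of diagonalizing a compact integral operator instead of the Hamiltonian is due to Ruijsenaars
\cite{R09,R15}. Over the complex field a similar role is played by the Hecke operators of \cite{EFK}. Our operator
is built from the complex limit of Rains' interpolation kernel \cite{Ra18}. The main difficulty is that the
coefficients of $H$ grow like $z^6$, so that a direct proof of commutativity meets divergent boundary terms.
We therefore prove commutativity at the elliptic level, where there is no boundary, and then pass to the complex level
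by a limit in which the integral operators converge in norm.

\section{Elliptic kernel identity}

Fix $q$ with $0<|q|<1$ and put
$$
p=\beta\bar q\quad(0<\beta\leq1),\qquad Q=pq,\qquad \kappa=\frac{1-g}2,\qquad t=Q^g,\qquad \tau=Q^\kappa .
$$
Thus $0<Q<1$ and $t\tau^2=Q$. From now on $\theta(x)=(x;p)_\infty(p/x;p)_\infty$, and $\Gamma(x)=\Gamma(x;p,q)$ is
the elliptic gamma function. We use the relations
$$
\theta(p/x)=\theta(x),\qquad \theta(px)=-x^{-1}\theta(x),\qquad \Gamma(x)\Gamma(Q/x)=1,
$$
and the fact that the shift $x\to qx$ multiplies $\Gamma(\alpha x^{\pm1})$ by $\theta(\alpha x)/\theta(Qx/\alpha)$.
The first two relations imply
\begin{equation}\label{half}
\theta(Qu/\alpha)=(-\alpha u/p)^n\,\theta(\alpha u)\qquad\text{if } qu^2=p^n,\quad n=0,1 .
\end{equation}

Let $t_1,\ldots,t_8\in\CC^\times$, let $\sigma$ be a square root of $t_1\cdots t_8$, and put $f(u)=\prod_l\theta(t_lu)$.
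We write van Diejen's operator as
\begin{gather*}
L=\sum_{j=1}^N\Big(\mathcal A_j(x)T_{q,j}+\mathcal A_j(x^{-1})T_{q,j}^{-1}\Big)+V(x),\\
\mathcal A_j(x)=\frac{f(x_j)}{\theta(x_j^2)\theta(qx_j^2)}\prod_{k\neq j}\frac{\theta(tx_jx_k^{\pm1})}{\theta(x_jx_k^{\pm1})},\\
V(x)=\frac1{2\theta(t)\theta(t/q)}\sum_{n=0,1}\Big(\frac{t^N\sigma}{qQ}\Big)^n\sum_{qu^2=p^n}f(u)
\prod_{j=1}^N\frac{\theta(tux_j^{\pm1})}{\theta(ux_j^{\pm1})},
\end{gather*}
where $T_{q,j}$ is the shift $x_j\to qx_j$. For fixed $\sigma$ the operator is linear in $f$. For $N=1$ the poles and
residues of the elliptic function $V$ do not depend on $t$, so $t$ affects only an additive constant.
Put $\res_{u_0}F=\lim_{u\to u_0}\theta(u/u_0)F(u)$ and
$$
G(u)=\frac{f(u)}{\theta(t)\theta(qu^2)\theta(tu^2)}\prod_{j=1}^N\frac{\theta(tux_j^{\pm1})}{\theta(ux_j^{\pm1})},
\qquad \chi=\frac{t^{N-1}\sigma}Q .
$$
Then $G(pu)=\chi^{-2}G(u)$, and
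\begin{equation}\label{res}
\mathcal A_j(x)=\res_{x_j}G,\quad \mathcal A_j(x^{-1})=\res_{1/x_j}G,\quad
V=\sum_{n=0,1}\chi^n\sum_{qu^2=p^n}\res_uG .
\end{equation}

We say that $\beta$ is \emph{small} if $|p|$ and the finitely many positive powers of $Q$ that occur as parameters
of the gamma functions below are less than $|q|^3$. Let $\mathcal O$ be the space of functions holomorphic near
the polyannulus $|q|\leq|x_j|\leq|q|^{-1}$, and let
$$
\Delta(x)=\prod_{j<k}\frac{\Gamma(tx_j^{\pm1}x_k^{\pm1})}{\Gamma(x_j^{\pm1}x_k^{\pm1})}\prod_j\frac1{\Gamma(x_j^{\pm2})}.
$$
Integrals over the torus $\T^N$ are taken with the Haar measure.
We need five properties of $L$. The first four are known \cite{R04,R09,KNS,AN}. We verify them because
the additive constant in $V$ matters for our argument.

\smallskip
(a) \emph{For $\Omega=\prod_j\Gamma(t_7x_j^{\pm1})\Gamma(t_8x_j^{\pm1})$ the operator $\Omega L\Omega^{-1}$ is obtained from
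$L$ by the replacements $t_7\to Q/t_7$, $t_8\to Q/t_8$, $\sigma\to\sigma Q/(t_7t_8)$.}

(b) \emph{For $\Omega=\prod_{j<k}\Gamma(tx_j^{\pm1}x_k^{\pm1})$ it is obtained by the replacement $t\to Q/t$.}

In both cases the statement is immediate for the shift terms, and $V$ is unchanged by \eqref{half}.

\smallskip
(c) \emph{For small $\beta$, the transpose of $L$ with respect to the form $\int_{\T^N}F_1F_2\Delta$ on $\mathcal O$ is obtained
by the replacements $t_l\to Q/t_l$, $\sigma\to Q^4/\sigma$.}

Indeed, $\Delta\mathcal A_j/f(x_j)$ is invariant under $x_j\to1/(qx_j)$. It is holomorphic in $x_j$ in the annulus when the other variables
lie on $\T$, because the zeros of $\Delta$ cancel the poles of $\mathcal A_j$. Hence the contour can be shifted. Finally,
$f(1/(qx))=\prod_l\theta(Qx/t_l)$, and $V$ is unchanged by (a).

\smallskip
(d) \emph{Let $S=\prod_{j=1}^N\prod_{k=1}^M\Gamma(\tau x_j^{\pm1}z_k^{\pm1})$ and $\sigma=Qt^{M-N+1}$. Then $L_xS=\tilde L_zS$,
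where the $M$-particle operator $\tilde L$ has the parameters $Q/(\tau t_l)$ and $\tilde\sigma=Qt^{N-M+1}$.}

The function $G(u)\prod_k\theta(\tau uz_k^{\pm1})/\theta(Quz_k^{\pm1}/\tau)$ is elliptic. By \eqref{half} and \eqref{res},
its residues at $u=x_j^{\pm1}$ and at $qu^2=1,p$ add up to $L_xS/S$. The substitution $u=\tau/(qw)$ and the relation
$\theta(p/x)=\theta(x)$ turn it into the same function of $w$, with $x$ and $z$ interchanged and $t_l\to Q/(\tau t_l)$.
So the remaining residues add up to $-\tilde L_zS/S$.

\smallskip
(e) \emph{If $t_7=v$, $t_8=1/v$, then at the points with $x_N=v$ the operator $L$ does not shift $x_N$. There it coincides with
the $(N-1)$-particle operator with the parameters $t_1,\ldots,t_6,tv,t/v$ and $t\sigma$.}

This follows from \eqref{res}, since the two operators have the same $G$ and $\chi$.

\smallskip
Now let $\xi=Q^c$ with $(N-1)\kappa<c<1/2$. Put $K^{(0)}=1$ and, for $y=(y_1,\ldots,y_{N-1})$,
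\begin{multline}\label{rec}
K^{(N)}_\xi(x;y,v)=\prod_{j=1}^N\Gamma(\xi v^{\pm1}x_j^{\pm1})\prod_{k=1}^{N-1}\Gamma(\tau^2v^{\pm1}y_k^{\pm1})\\ \times
\int_{\T^{N-1}}K^{(N-1)}_{\xi/\tau}(z;y)\prod_{k=1}^{N-1}\Big[\Gamma\Big(\frac Q{\tau\xi}v^{\pm1}z_k^{\pm1}\Big)
\prod_{j=1}^N\Gamma(\tau x_j^{\pm1}z_k^{\pm1})\Big]\Delta(z).
\end{multline}
Up to a constant, this is the interpolation kernel of \cite{Ra18}, with the parameters $c,t$ of that paper equal to
$\xi,\tau^2$, multiplied by $\Omega_0$ in each of the two sets of variables. Here
$\Omega_0(x)=\prod_{j<k}\Gamma(\tau^2x_j^{\pm1}x_k^{\pm1})$. We use three results of Rains \cite[Sections 2 and 3]{Ra18},
in which $\propto$ denotes equality up to a nonzero constant. First, $K_\xi(x;y)=K_\xi(y;x)$, so that the kernel is $W$-invariant in each set of
variables. Second,
\begin{equation}\label{Cauchy}
K_{\sqrt t}(x;y)\propto\Omega_0(x)\Omega_0(y)\prod_{j,k=1}^N\Gamma(\sqrt t\,x_j^{\pm1}y_k^{\pm1}).
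\end{equation}
Third, for $u_0u_1\xi_1^2\xi_2^2=Q$ one has the braid relation
\begin{multline}\label{braid}
\int_{\T^N}K_{\xi_1}(z;x)K_{\xi_2}(z;y)\Delta(z)\prod_{j=1}^N\prod_{i=0,1}\Gamma(u_iz_j^{\pm1})\\ \propto
K_{\xi_1\xi_2}(x;y)\prod_{j=1}^N\prod_{i=0,1}\Gamma(\xi_1u_ix_j^{\pm1})\Gamma(\xi_2u_iy_j^{\pm1}).
\end{multline}
We apply it only when all parameters lie inside the unit circle, so that the tori are admissible contours.

The next lemma says that $K_\xi$ intertwines two van Diejen operators. This property is announced in \cite{Ra18}, and a
version for formal difference operators is developed in \cite{Ra20}. We give a direct proof for the analytic kernel.

\begin{lemma}\label{kernel}
Let $\beta$ be small and $\sigma=Q^2/\xi^2$. Then $L_xK_\xi(x;y)=\tilde L_yK_\xi(x;y)$, where $\tilde L$ has the parameters
$s_l=Q/(\xi t_l)$ and the same $\sigma$.
\end{lemma}

\begin{proof}
We use induction on $N$. For $N=0$ the constant $V$ depends on $t$ only through its prefactor, so the claim is (d) with $N=M=0$ and $t$
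replaced by $Q/\xi^2$.

Let $N\geq1$ and fix generic $x,y\in\T^N$. The scalar multiples of the functions $f$ with the given $\sigma$ form the
eight-dimensional space $\Theta$ of theta functions with $f(pu)=\sigma^{-2}u^{-8}f(u)$. The operator $\tilde L$ corresponds to
$\tilde f(w)=f(\xi/(qw))$. Thus $\ell(f)=(L_x-\tilde L_y)K_\xi(x;y)$ is a linear functional on $\Theta$.

Write $v=y_N$ and suppose first that $\tilde f(v)=\tilde f(1/v)=0$, so that we may take $s_7=v$, $s_8=1/v$. Apply $L_x$ to
\eqref{rec} and move it through the factors one at a time. The parameters change as follows, where $l\leq6$ and each entry of the
fourth column is a pair:
$$
\begin{array}{lcccc}
\text{rule}&\text{variables}&\text{six parameters}&\text{two parameters}&\text{square root}\\ \hline
\text{start}&x&t_l&Qv^{\pm1}/\xi&Q^2/\xi^2\\
\text{(a)}&x&t_l&\xi v^{\pm1}&Q\\
\text{(d)}&z&Q/(\tau t_l)&Qv^{\pm1}/(\tau\xi)&Qt^2\\
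\text{(c)}&z&\tau t_l&\tau\xi v^{\pm1}&Q^3/t^2\\
\text{(a)}&z&\tau t_l&Qv^{\pm1}/(\tau\xi)&Q^2\tau^2/\xi^2\\
\text{induction}&y_1,\ldots,y_{N-1}&s_l&\tau^2v^{\pm1}&Q^2\tau^2/\xi^2\\
\text{(a)}&y_1,\ldots,y_{N-1}&s_l&tv^{\pm1}&tQ^2/\xi^2\\
\text{(e)}&y_1,\ldots,y_N&s_l&v^{\pm1}&Q^2/\xi^2
\end{array}
$$
The three uses of (a) account for the three products containing $v$ in \eqref{rec}. The last line is $\tilde L_y$. Hence $\ell$
vanishes on the subspace $\{\tilde f(y_N)=\tilde f(1/y_N)=0\}$. By the symmetry of $K_\xi$, it also vanishes on the subspace
$\{f(x_N)=f(1/x_N)=0\}$. The values at four points distinct modulo $p^\Z$ are independent functionals on $\Theta$. So these
two subspaces span $\Theta$, and $\ell=0$.
\end{proof}

\section{Degeneration to the complex level}

In \cite{SS} the complex level is reached through the hyperbolic one, using the limit established in \cite{SS2}.
Uniform estimates for that limit are studied in \cite{BSS2}. We need compact contours, so we take a single limit instead.
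Let $r$ be a large odd integer and
$$
\ve=2\pi/r^2,\qquad q=e^{-\ve+\ii\ve r},\qquad p=\bar q,\qquad Q=e^{-2\ve}.
$$
For $z\in\X_\CC$ put
$$
x(z)=q^zp^{z'}=Q^zp^{-m}=e^{\ii\ve(rm-2\nu)}.
$$
The shift $T$ becomes $x\to qx$. The map $z\mapsto x(z)$ identifies $\T$ with $\X/\Lambda_r$, where
$$
\Lambda_r=\{z\in\CC:\ Q^z\in p^\Z\}=\frac r2\,\Z+\frac{1+\ii r}2\,\Z .
$$
Let $\X_r$ be the set of points of $\X$ that are closer to $0$ than to any other point of $\Lambda_r$. We regard functions on $\T$
as functions on $\X_r$, extended by zero to $\X$. We allow $r=\infty$, with $\Lambda_\infty=\{0\}$ and $\X_\infty=\X$, and write
$$
\la z\ra=1+\dist(z,\Lambda_r).
$$
The constants in the relations $\lesssim$ and $\asymp$ never depend on $r$.

Put $c_r=2\ve(p;p)_\infty^2$. The function
$$
\vartheta_r(z)=|c_r|^{-1}|\theta(Q^z)|\exp\big(\ve\re z-2\ve(\re z)^2\big)
$$
is $\Lambda_r$-periodic on $\CC$, and on $\X$ it equals $|\theta(x(z))/c_r|$. Its logarithm is the Green function of the flat torus
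$\CC/\Lambda_r$, normalized by $\vartheta_r(z)\sim|z|$ at $z=0$. After rescaling by $2/r$ these tori converge to the square
torus. Hence $\vartheta_r(z)\asymp\dist(z,\Lambda_r)$. In particular $\theta(Q^z)/(c_rz)$ is uniformly bounded for $|z|\leq r/4$,
and the Cauchy estimates give
\begin{equation}\label{lin}
\theta(Q^z)=c_rz\big(1+O(|z|/r)\big),\qquad |z|\leq r/8 .
\end{equation}
We set $\vartheta_\infty(z)=|z|$, $\gamma_{\alpha,\infty}=\gamma_\alpha$, and
$\gamma_{\alpha,r}(z)=|c_r|^{2-4\alpha}\,\Gamma(Q^\alpha x(z)^{\pm1})$.

\begin{lemma}\label{gamma}
For $0<\alpha<1$ and $z\in\X$ one has $\gamma_{\alpha,r}(z)\asymp\la z\ra^{4\alpha-2}$ for all $r\leq\infty$, and
$\gamma_{\alpha,r}(z)\to\gamma_\alpha(z)$ as $r\to\infty$.
\end{lemma}

\begin{proof}
For real $\phi$,
\begin{align*}
\log\Gamma(Q^\alpha e^{\pm\ii\phi})&=2\sum_{n\geq1}\frac{Q^{n\alpha}-Q^{n(1-\alpha)}}{n|1-q^n|^2}\cos n\phi,\\
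-\log|\theta(e^{\ii\phi})|&=\sum_{n\geq1}\frac{1-Q^n}{n|1-q^n|^2}\cos n\phi .
\end{align*}
The ratio of the Fourier coefficients is $2k_\alpha(2n\ve)$, where
$$
k_\alpha(s)=\frac{\sinh(\frac12-\alpha)s}{\sinh\frac12s}=\int_\R e^{\ii su}\mu_\alpha(u)\,du,\qquad
\mu_\alpha(u)=\frac{\sin2\pi\alpha}{\cosh2\pi u-\cos2\pi\alpha}.
$$
Since $\int\mu_\alpha=1-2\alpha$, we obtain
\begin{equation}\label{smooth}
\log\gamma_{\alpha,r}(z)=-2\int_\R\log\vartheta_r(z+\ii u)\,\mu_\alpha(u)\,du .
\end{equation}
This also holds for $r=\infty$. Indeed, by the formulas of Malmst\'en and Frullani both sides are then equal to
\begin{equation}\label{Malm}
2\int_0^\infty\Big(k_\alpha(s)e^{-|m|s/2}\cos\nu s-(1-2\alpha)e^{-s}\Big)\frac{ds}s .
\end{equation}
The integral of $|\log\vartheta_r(z+\ii u)-\log\la z\ra|$ over a unit interval around $u_0$ is $O(\log(2+|u_0|))$, uniformly in $z$ and $r$.
As $\mu_\alpha$ decays exponentially, both claims follow from \eqref{lin} and \eqref{smooth}.
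\end{proof}

Let $w_{a,r}$ be the weight \eqref{weight} with $|\cdot|$ and $\gamma_\alpha$ replaced by $\vartheta_r$ and $\gamma_{\alpha,r}$.
Since $1/\Gamma(x^{\pm1})=|\theta(x)|^2$ on $\T$, it is a positive multiple of $\Delta(x)\prod_{j,l}\Gamma(Q^{a_l}x_j^{\pm1})$.
Denote by $L_a$ the operator $L$ with $t_l=Q^{a_l}$ and $\sigma>0$. For it $\chi=Q^{2\delta}$.

Next we choose test functions. Put $P_0(\nu)=\nu^2+\frac14$, $P_1(\nu)=P_{-1}(\nu)=\nu$, and $P_m=1$ for $|m|>1$. Let $\mathcal D$ be the span of the
$W$-symmetrizations of the products of one-variable functions
\begin{equation}\label{test}
P_{m_0}(\nu)\,\delta_{m,m_0}\,e^{-\omega(\nu-\nu_0)^2},\qquad m_0\in\Z,\quad\nu_0\in\R,\quad\omega>0 .
\end{equation}
It is dense in $\mathcal H_a$, because convolution with a Gaussian is injective on tempered distributions. For $\Phi\in\mathcal D$ we
define a holomorphic function $\Phi_r$ on $(\CC^\times)^N$ as follows. In each factor \eqref{test} we sum
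$\delta_{m,m_0}e^{-\omega(\nu-\nu_0)^2}$ over its $\Lambda_r$-translates, and we replace $P_{m_0}$ by a constant multiple of
\begin{equation}\label{pi}
\big(x^2+x^{-2}-Q-Q^{-1}\big)\big(x^2+x^{-2}-p/q-q/p\big).
\end{equation}
For $x=e^{\ii\phi}$ this product is $16(\sin^2\phi+\sinh^2\ve)\sin(\phi-\ve r)\sin(\phi+\ve r)$. So the constant can be chosen to make the
limit on the line $m=m_0$ equal to $P_{m_0}$. The factor \eqref{pi} cancels the poles of $L_a\Phi_r$ at $x_j^{\pm2}=p/q$.
The other poles of the coefficients of $L_a$ on the torus are simple and lie on the zeros of $w_{a,r}^{1/2}$.

\begin{lemma}\label{limH}
There are constants $C_r=C_r(a,g)$ such that the coefficients of $H_r=-c_r^{-6}(L_a-C_r)$ converge to those of $H$. For $\Phi\in\mathcal D$,
$$
w_{a,r}^{1/2}\,\Phi_r\to w_a^{1/2}\,\Phi,\qquad w_{a,r}^{1/2}\,H_r\Phi_r\to w_a^{1/2}\,H\Phi\qquad\text{in }L^2(\X^N).
$$
\end{lemma}

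\begin{proof}
We have $\mathcal A_j(x(z))=\chi^{2m_j}\mathcal A_j(Q^z)$ and $\theta(qx^2)=-qx^2\theta(Qx^2)$. Hence $-c_r^{-6}\mathcal A_j\to A_j$ by \eqref{lin}.

To treat $V$, put $\rho(u)=\theta(Q^{1/2-\delta}u)^2/\theta(Q^{1/2+\delta}u)^2$. The function $G\rho$ is elliptic. By \eqref{half} and \eqref{res},
$V$ is the sum of its residues at the four points $qu^2\in p^\Z$. Write $u=Q^y$ and consider the disc $|y|<R=2+|\delta|+2\max|z_j|$, where
$|z_j|\leq\sqrt r$. The poles outside this disc are three of those four points and three points with $tu^2\in p^\Z$. The residues
at the latter do not depend on $x$. So, up to a constant, $V$ equals the residue at $y=-1/2$ minus the sum of all residues in the disc.
By \eqref{lin}, $-c_r^{-6}V$ converges, after subtraction of this constant, to
$$
\operatorname{Res}_{y=-1/2}G_\infty-\frac1{2\pi\ii}\oint_{|y|=R}G_\infty(y)\Big(\frac{y+\frac12-\delta}{y+\frac12+\delta}\Big)^2dy,
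$$
where
$$
G_\infty(y)=\frac{\prod_l(y+a_l)}{g(2y+1)(2y+g)}\prod_j\frac{(y+g)^2-z_j^2}{y^2-z_j^2}.
$$
The residues of $G_\infty$ at $y=z_j$ and $y=-z_j$ are $A_j(z)$ and $A_j(-z)$, and its residue at $-g/2$ is constant. Therefore the limit equals
$U-\sum_j(A_j(z)+A_j(-z))$ plus a constant, which we absorb in $C_r$.

In the region $|z_j|\leq\sqrt r$ the same formulas bound the coefficients of $H_r$, apart from their simple poles, by a fixed power of
$1+\max|z_j|$. Outside this region the defining formulas bound them by a fixed power of $r$, while the Gaussians are
exponentially small in $r$. Dominated convergence completes the proof.
\end{proof}

By (a), (b) and Lemma \ref{limH}, multiplication by $\prod_j\gamma_{a_7}(z_j)\gamma_{a_8}(z_j)$ is a unitary map onto the Hilbert space
with $a_7,a_8$ flipped, and it conjugates $H$ into the flipped Hamiltonian plus a constant. The same holds for
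$\prod_{j<k}\gamma_g(z_j\pm z_k)$ and the replacement $g\to1-g$. These \emph{gauge factors} are positive on $\X^N$ and have neither zeros nor
poles in $\mathcal U$. It is therefore enough to prove Theorem \ref{main} for reduced couplings with $g=1-2\kappa$ and $2\kappa=g_*$. Thus we assume
\begin{equation}\label{range}
(N-1)\kappa<c<\tfrac12-N\kappa,\qquad 0<\kappa<\tfrac16 .
\end{equation}
For $N>1$ the second condition follows from the first, and for $N=1$ we are free to choose $\kappa$ small. The couplings $b_l$ are also reduced,
with the same $c$.

\section{A compact integral operator}

Define $K_{c,r}$ on $\X^N\times\X^N$ by the recursion
\begin{multline}\label{recr}
K^{(N)}_{c,r}(x;y,v)=\prod_j\gamma_{c,r}(x_j\pm v)\prod_k\gamma_{2\kappa,r}(y_k\pm v)\\ \times
\int_{\X_r^{N-1}}K^{(N-1)}_{c-\kappa,r}(z;y)\prod_k\Big[\gamma_{1-c-\kappa,r}(z_k\pm v)\prod_j\gamma_{\kappa,r}(z_k\pm x_j)\Big]
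\Delta_{g,r}(z)\,dz ,
\end{multline}
where $\Delta_{g,r}$ is formed from $\vartheta_r$ and $\gamma_{g,r}$. For finite $r$ this is a positive multiple of \eqref{rec}. For $r=\infty$ it is a
complex hypergeometric integral, which we denote by $K_c$.

To estimate it, put
$$
B(x,y)=\la x-y\ra\la x+y\ra,\qquad d\mu(z)=\la2z\ra^2dz\quad\text{on }\X_r .
$$
By Lemma \ref{gamma}, $\gamma_{\alpha,r}(x\pm y)\asymp B(x,y)^{4\alpha-2}$. Let $D(x,y)=\min(\la x-y\ra,\la x+y\ra)$. This function obeys the triangle
inequality, and
$$
B(x,y)\asymp D(x,y)\big(D(x,y)+\la2x\ra\big)\asymp D(x,y)\big(D(x,y)+\la2y\ra\big).
$$
If $D(x,z)\geq D(z,y)$, the first expression gives $B(x,y)\lesssim B(x,z)$, and in the opposite case the second gives $B(x,y)\lesssim B(z,y)$. Also, the set
$\{z:D(x,z)\leq R\}$ has $\mu$-measure $O(R^2(R+\la2x\ra)^2)$. Hence
\begin{equation}\label{quasi}
B(x,y)\lesssim B(x,z)+B(z,y),\qquad \mu\{z:B(x,z)\leq R\}\lesssim R^2 .
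\end{equation}

We need three consequences of \eqref{quasi}. For positive $\alpha_1,\alpha_2,\alpha_3$ with sum $1$,
\begin{gather}\label{two}
\int B(x,z)^{2\alpha_1-2}B(y,z)^{2\alpha_2-2}d\mu(z)\lesssim B(x,y)^{-2\alpha_3},\\ \label{star}
\int B(x,z)^{2\alpha_1-2}B(y,z)^{2\alpha_2-2}B(v,z)^{2\alpha_3-2}d\mu(z)\hspace{7em}\\ \nonumber \hspace{9em}
\lesssim B(x,y)^{-2\alpha_3}B(x,v)^{-2\alpha_2}B(y,v)^{-2\alpha_1}.
\end{gather}
For \eqref{two}, note that $B(y,z)\gtrsim\max(B(x,y),B(x,z))$ on the set where $B(x,z)\leq B(y,z)$, and sum over dyadic values of $B(x,z)$. The
complementary set is treated in the same way.

For \eqref{star} we may assume that $B(x,y)$ is the smallest of the three mutual distances. The other two
are then comparable, say to $R$. Where $v$ is the point nearest to $z$, both $B(x,z)$ and $B(y,z)$ are $\gtrsim\max(R,B(v,z))$, and the
contribution is $O(R^{-2})$. Elsewhere $B(v,z)\gtrsim R$, and \eqref{two} gives $O(R^{2\alpha_3-2}B(x,y)^{-2\alpha_3})$. Both are within the stated bound.

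The third consequence is a matching inequality of the kind used for Coulomb gases \cite{LRV}:
\begin{equation}\label{match}
\frac{\prod_{j<k}B(x_j,x_k)B(y_j,y_k)}{\prod_{j,k=1}^NB(x_j,y_k)}\lesssim\sum_{\pi\in S_N}\prod_{j=1}^NB(x_{\pi(j)},y_j)^{-1}.
\end{equation}
To prove it, choose the pair with the smallest $B(x_i,y_j)$. Then $B(x_k,x_i)\lesssim B(x_k,y_j)$ and $B(y_k,y_j)\lesssim B(x_i,y_k)$ for all $k$. Remove
this pair and repeat.

\begin{lemma}\label{bound}
Let $(N-1)\kappa<c<1/2$ and $\Pi(x)=\prod_{j<k}B(x_j,x_k)^{2g}$. Then, for all $r\leq\infty$,
$$
\Pi(x)\,K_{c,r}(x;y)\,\Pi(y)\lesssim\sum_{\pi\in S_N}\prod_{j=1}^NB(x_{\pi(j)},y_j)^{4c-2},
$$
and $K_{c,r}\to K_c$ pointwise as $r\to\infty$.
\end{lemma}

\begin{proof}
For $N=1$ this is Lemma \ref{gamma}. For $N>1$ insert in \eqref{recr} the induction hypothesis and the bound
$\Delta_{g,r}(z)\,dz\lesssim\Pi(z)^2\prod_kd\mu(z_k)$. Recall that $4\kappa-2=-2g$, and apply the $2g$-th power of \eqref{match} to the tuples
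$x$ and $(z,v)$. The left-hand side is then bounded by the sum, over the permutations of $x$, of
$$
B(x_N,v)^{4c-2}\prod_{k=1}^{N-1}B(x_k,v)^{4c-4\kappa}B(y_k,v)^{4\kappa}J_k,
$$
where
$$
J_k=\int B(x_k,z)^{4\kappa-2}B(y_k,z)^{4c-4\kappa-2}B(v,z)^{-4c}d\mu(z).
$$
By \eqref{star} with $(\alpha_1,\alpha_2,\alpha_3)=(2\kappa,2c-2\kappa,1-2c)$, the $k$-th factor of the product is $O(B(x_k,y_k)^{4c-2})$.
For fixed $x,y,v$ the same estimates bound the integrand of \eqref{recr} by a multiple of $\prod_k(1+|z_k|)^{-6}$. So dominated convergence applies.
\end{proof}

We define
$$
(\mathcal K_aF)(x)=\int_{\X^N}K_c(x;y)F(y)\,w_b(y)\,dy,
$$
and $\mathcal K_b$ in the same way with $w_a$ in place of $w_b$. After multiplication by the square roots of the weights, $\mathcal K_a$ becomes the case $r=\infty$ of
the operator $I_r$ on $L^2(\X^N)$ with the kernel $w_{a,r}(x)^{1/2}K_{c,r}(x;y)w_{b,r}(y)^{1/2}$, supported on $\X_r^N\times\X_r^N$.

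\begin{lemma}\label{compact}
The operator $\mathcal K_a:\mathcal H_b\to\mathcal H_a$ is compact, its adjoint is $\mathcal K_b$, and $I_r\to I_\infty$ in norm.
\end{lemma}

\begin{proof}
We have $\sum_l(4a_l-2)=\sum_l(4b_l-2)=-16c$ and $\la x\ra^2=B(x,0)$. Pass from the measure $dz$ to $d\mu$. By Lemma \ref{bound} the kernel of $I_r$ is
then dominated by a sum over permutations of $N$-th tensor powers of the kernel
$$
B(x,0)^{-2c}\,k(x,y)\,B(y,0)^{-2c},\qquad k(x,y)=\frac{B(x,y)^{4c-2}}{B(x,0)^{2c}B(y,0)^{2c}} .
$$
By \eqref{two} with $\alpha_1=2c$ and $\alpha_2=\frac12-c$,
$$
\int k(x,y)B(y,0)^{-1}d\mu(y)\lesssim B(x,0)^{-1}.
$$
The Schur test shows that $k$ is bounded on $L^2(\mu)$ uniformly in $r$. Hence the part of $I_r$ on which some $|x_j|$ or $|y_j|$ exceeds $R$ has
norm $O(R^{-4c})$. The remaining part has a uniformly bounded kernel on a fixed compact set, and this kernel converges pointwise. So this part is
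Hilbert--Schmidt and converges in the Hilbert--Schmidt norm. The symmetry of the kernel passes to the limit, which gives $\mathcal K_a^*=\mathcal K_b$.
\end{proof}

\begin{lemma}\label{inj}
The operators $\mathcal K_a$ and $\mathcal K_b$ are injective.
\end{lemma}

\begin{proof}
Put $d=g/2-c$. By \eqref{range}, $(N-1)\kappa<d<1/2$. Take $\xi_1=Q^c$, $\xi_2=Q^d$, $u_0=u_1=\tau$ in \eqref{braid}, and use \eqref{Cauchy}.
By Lemma \ref{bound} the normalized integrand is again $O(\prod_k(1+|z_k|)^{-6})$, so we may let $r\to\infty$. Both sides have positive limits, and
we obtain
\begin{equation}\label{braidC}
\int K_c(z;x)K_d(z;y)\Delta_g(z)\prod_j\gamma_\kappa(z_j)^2\,dz\propto M_c(x)M_d(y)S(x,y),
\end{equation}
where
$$
S(x,y)=\prod_{j,k}\gamma_{g/2}(x_j\pm y_k),\qquad M_c(x)=\prod_{j<k}\gamma_{2\kappa}(x_j\pm x_k)\prod_j\gamma_{c+\kappa}(x_j)^2 .
$$
Suppose $\mathcal K_aF=0$ with $F$ real, and put $d\lambda=M_cFw_b\,dx$. Lemma \ref{gamma} gives
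$$
S(x,x)^{1/2}M_c(x)w_b(x)^{1/2}\lesssim\prod_j\la x_j\ra^{6\kappa-3},
$$
since the powers $-4\kappa$, $8\kappa-2$ and $2g$ of $B(x_j,x_k)$ cancel. The right-hand side is square integrable, so
\begin{equation}\label{finite}
\int S(x,x)^{1/2}\,d|\lambda|(x)<\infty .
\end{equation}

Represent $e^{-|m|s/2}$ in \eqref{Malm} by the Poisson kernel. Since $k_{g/2}>0$, we get
$$
\log\gamma_{g/2}(0)-\log\gamma_{g/2}(z)=\int e_z\,d\varpi,\qquad e_z(s,\phi)=1-\cos(m\phi+\nu s),
$$
where the measure $\varpi$ has a positive density on $(0,\infty)\times\R/2\pi\Z$. Put $e(x)=\sum_je_{x_j}$. This is a continuous map from $\X^N$ to the real
Hilbert space $L^2(\varpi)$. It separates the $W$-orbits, because distinct exponentials are linearly independent. The identity
$e_{x+y}+e_{x-y}=2e_x+2e_y-2e_xe_y$ shows that
$$
S(x,y)=n(x)n(y)\exp\big(2(e(x),e(y))\big)
$$
with a positive function $n$. In particular $S(x,y)^2\leq S(x,x)S(y,y)$.

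By \eqref{finite} we may now integrate \eqref{braidC} against $F(x)w_b(x)$ and change the order of integration. This gives $\int S(x,y)\,d\lambda(x)=0$ for all $y$. Hence
$$
0=\iint S(x,y)\,d\lambda(x)\,d\lambda(y)=\sum_{k\geq0}\frac{2^k}{k!}\Big\|\int e(x)^{\otimes k}n(x)\,d\lambda(x)\Big\|^2 .
$$
The expansion is justified because \eqref{finite} says that $\exp\|e\|^2$ is integrable against $n\,d|\lambda|$. So all the moments vanish. For the same reason we may sum them to
obtain $\int\exp(\ii(h,e(x)))\,n\,d\lambda=0$ for every $h\in L^2(\varpi)$. These bounded continuous functions are closed under multiplication and separate the
orbits. Therefore the $W$-invariant finite measure $n\,d\lambda$ is zero, and $F=0$. The proof for $\mathcal K_b$ is the same.
\end{proof}

\section{Eigenfunctions of the rational $N$-body problem}

By Lemmas \ref{compact} and \ref{inj}, the operator
$$
\mathcal R=\mathcal K_a\mathcal K_b
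$$
on $\mathcal H_a$ is positive, compact and injective, and its kernel is real. So $\mathcal H_a$ is the orthogonal sum of its finite-dimensional eigenspaces
$\mathcal E_\lambda$, $\lambda>0$. We shall diagonalize $H$ in each of them. Write $\la F_1,F_2\ra=\int F_1F_2w_a\,dz$ for the bilinear form.

\begin{lemma}\label{weak}
Let $\mathcal W:\mathcal H_{\tilde a}\to\mathcal H_a$ be a product of operators $\mathcal K$ with reduced couplings and of gauge factors of flips. Then
$$
\la H_a\Phi,\mathcal W\tilde\Phi\ra=\la\Phi,\mathcal W(H_{\tilde a}+C)\tilde\Phi\ra,\qquad \Phi,\tilde\Phi\in\mathcal D,
$$
where $C$ does not depend on the choice of the product, and $C=0$ if $\tilde a=a$.
\end{lemma}

\begin{proof}
Fix $r$ and $q$, and let $p=\beta\bar q$. Let $\mathcal W^{ell}$ be the corresponding product of elliptic operators. Define $\Phi_r$ and $\tilde\Phi_r$ as before, with this $p$ in
\eqref{pi}. We claim that, with the elliptic weight,
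\begin{equation}\label{weakell}
\la L_a\Phi_r,\mathcal W^{ell}\tilde\Phi_r\ra=\la\Phi_r,\mathcal W^{ell}L_{\tilde a}\tilde\Phi_r\ra .
\end{equation}
For small $\beta$, every factor of $\mathcal W^{ell}$ maps $\mathcal O$ to itself. By (a) and (c), each operator $L_a$ is symmetric on $\mathcal O$ with respect to its weight.
Together with Lemma \ref{kernel} and (a), this lets us move $L$ through the factors one by one, which gives \eqref{weakell}.

Both sides of \eqref{weakell} are integrals over tori. Their integrands are analytic in $\beta\in(0,1]$, because the only poles that reach the contours are
those at $x_j^{\pm2}=p/q$, and these are cancelled by \eqref{pi}. So \eqref{weakell} holds for $\beta=1$.

Now express $L$ through $H_r$ and multiply all functions by the square roots of the weights. The gauge factors become the identity and the integral operators become operators
$I_r$. By Lemmas \ref{limH} and \ref{compact} we may let $r\to\infty$. The constant $c_r^{-6}(C_r(a,g)-C_r(\tilde a,g))$ must converge, since all other terms do and
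$\mathcal W\neq0$. Its limit is $C$.
\end{proof}

Take $\mathcal W=\mathcal R^k$, $k\geq1$. The identity of Lemma \ref{weak} then has the form $\sum_\lambda\lambda^kc_\lambda=0$ with $\sum|c_\lambda|<\infty$. Letting $k\to\infty$ shows
successively that every $c_\lambda$ vanishes. Thus, for a real orthonormal basis $\varphi_i$ of $\mathcal E_\lambda$,
\begin{equation}\label{proj}
\sum_i\la H\Phi,\varphi_i\ra\la\varphi_i,\tilde\Phi\ra=\sum_i\la\Phi,\varphi_i\ra\la\varphi_i,H\tilde\Phi\ra .
\end{equation}
Since $\mathcal D$ is dense, there are $\tilde\Phi_j\in\mathcal D$ with $\la\varphi_i,\tilde\Phi_j\ra=\delta_{ij}$. Substituting them, we find a matrix $h$ such that
\begin{equation}\label{weakeq}
\la H\Phi,\varphi_i\ra=\sum_jh_{ij}\la\Phi,\varphi_j\ra\qquad\text{for all }\Phi\in\mathcal D .
\end{equation}
Substituting this back into \eqref{proj} shows that $h$ is symmetric. It remains to turn \eqref{weakeq} into a pointwise equation.

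\begin{lemma}\label{cont}
Every $\varphi\in\mathcal E_\lambda$ is real-analytic on $\X^N$ and continues holomorphically to $\mathcal U$.
\end{lemma}

\begin{proof}
For an odd real function $u\in C_c^\infty(\R)$ let $\mathcal C_u\subset\X_\CC$ be the contour $\im\nu=u(\re\nu)$, $m\in\Z$. Write $\mathcal R\varphi(x)$ as one multiple integral by means of
\eqref{recr}, and let $\mathcal R_u\varphi(x)$ be the same integral with all integration variables on $\mathcal C_u$.

If $y,\tilde y\in\mathcal C_u$ and one of the points $y$, $y+\tilde y$, $y-\tilde y$ has $\re\nu=0$, then that point has $\nu=0$. So the factors of the integrand that do not contain $x$ stay away from their poles.
The variables $x_j$ enter only through $\gamma_c$ and $\gamma_\kappa$. These factors are regular as long as $x$ lies in the tube
$$
\mathcal T_u=\{x:\ |\im\nu_j-u(\re\nu_j)|<\alpha_0\ \text{ for all } j\},\qquad\alpha_0=\min(c,\kappa).
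$$
By Stirling's formula all factors obey the same upper bounds as on $\X$, uniformly in smaller tubes. Only these upper bounds were used for the estimates in Lemmas \ref{bound} and \ref{compact}.
Hence, if $\varphi\in L^2(\mathcal C_u^N,|w_a|)$, then $\mathcal R_u\varphi$ is holomorphic in $\mathcal T_u$ and belongs to $L^2(\mathcal C_{\tilde u}^N,|w_a|)$ whenever
$\sup|\tilde u-u|<\alpha_0/2$.

Suppose that $\varphi=\lambda^{-1}\mathcal R_u\varphi$ in $\mathcal T_u$. For $u=0$ this equation defines the extension of $\varphi$ to $\mathcal T_0$ and proves real-analyticity. For $\tilde u$ as above and $x$ near
$\mathcal C_u^N$, deform all contours simultaneously from $\mathcal C_u$ to $\mathcal C_{\tilde u}$. No singularity is met. If we truncate each variable at large $|m|$ and $|\re\nu|$, no boundary term arises in
Stokes' theorem, because a variable at its truncation point does not move. Thus $\lambda^{-1}\mathcal R_{\tilde u}\varphi$ continues $\varphi$ to $\mathcal T_{\tilde u}$.

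In finitely many such steps along the path $su$, $0\leq s\leq1$, we reach any $u$. Every point of $\mathcal U$ lies on some $\mathcal C_u^N$. So $\varphi$ continues along the vertical segment from $\X^N$ to any point of
$\mathcal U$, and this defines a holomorphic function on $\mathcal U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $z^0\in\X^N$ be a point at which the numbers $0,|\nu_1^0|,\ldots,|\nu_N^0|$ differ from each other by more than $4$. In \eqref{weakeq} take for $\Phi$ the product of the functions \eqref{test}
centred at $z_j^0$. By $W$-invariance it need not be symmetrized. Let $\omega\to\infty$.

Up to a polynomial factor, $\Phi$ and its shifts are bounded by $\exp(\omega/4-\omega|\nu-\nu^0|^2)$. Hence the complement of the box $|\nu_k-\nu_k^0|\leq2$, $k=1,\ldots,N$, gives an exponentially small contribution.
Inside the box, in the term containing $T_j\Phi$ or $T_j^{-1}\Phi$, we use Lemma \ref{cont} to move the $\nu_j$-contour by $\ii/2$ or $-\ii/2$, respectively. The vertical sides again contribute exponentially little.
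Now use the relation
$$
T_j\big(w_a(z)A_j(-z)\big)=w_a(z)A_j(z),
$$
which follows from $T\gamma_\alpha/\gamma_\alpha=(z+\alpha)/(z+1-\alpha)$. After multiplication by $\omega^{N/2}$, the limit of \eqref{weakeq} gives
$$
H\varphi_i=\sum_jh_{ij}\varphi_j
$$
at $z^0$. Such points fill a real open subset of every component of $\mathcal U$, so the equation holds throughout $\mathcal U$.

The functions $\varphi_i$ are real on $\X^N$, where $\bar z_j=-z_j'$. Complex conjugation therefore gives $H'\varphi_i=\sum_j\bar h_{ij}\varphi_j$. Since $H$ and $H'$ commute on functions on
$\mathcal U$, the matrices $h$ and $\bar h$ commute. Thus $\re h$ and $\im h$ are commuting real symmetric matrices, and one real orthogonal transformation diagonalizes both. Doing this in every
$\mathcal E_\lambda$ produces the basis $\psi_n$. By \eqref{weakeq}, $\la H\Phi,\psi_n\ra=E_n\la\Phi,\psi_n\ra$ for $\Phi\in\mathcal D$. Hence $\mathcal D$ lies in the domain of $\hat H$, and $\hat H=H$ on $\mathcal D$.
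\end{proof}

\begin{proof}[Proof of Theorem \ref{E8}]
Let $a$ and $\tilde a$ be reduced couplings related by flips, and identify their Hilbert spaces by the gauge factor. Apply Lemma \ref{weak} to $\mathcal W=\mathcal R^k\tilde{\mathcal R}^l$ and separate the eigenvalues
of both operators as above. Using \eqref{weakeq} and the density of $\mathcal D$, we get
$$
(E_n-\tilde E_m-C)\la\psi_n,\tilde\psi_m\ra=0\qquad\text{for all }n,m .
$$
Here $C$ is the constant by which the two Hamiltonians differ. So both constructions give the same operator $\hat H$.

Next apply Lemma \ref{weak} to $\mathcal W=\mathcal R^k\mathcal K_a$. The same argument shows that $\mathcal K_a$ intertwines $\hat H_b+C$ with $\hat H_a$ on each eigenspace of $\mathcal K_b\mathcal K_a$. The operator
$\lambda^{-1/2}\mathcal K_a$ maps the eigenspace with eigenvalue $\lambda$ unitarily onto $\mathcal E_\lambda$. Hence $\hat H_a$ and $\hat H_b+C$ are unitarily equivalent.

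In terms of $\eta_l=a_l-\frac12$, the permutations and even flips form the group $W(D_8)$. The map $a\to b$ is $\eta\to-s_0\eta$, where $s_0$ is the reflection in the root $\zeta=(\frac12,\ldots,\frac12)$, and
$2c=-(\eta,\zeta)$. These maps generate $W(E_8)$. At every point of the orbit under consideration, $0<|2c|<1/\sqrt2$, and all $a_l$ and $b_l$ lie in $(0,1)$. Hence, for small $g_*$, either this point or its negative is
reduced. So both $W(D_8)$ and $s_0$ preserve the unitary equivalence class of $\hat H$, up to a constant, along the whole orbit.
\end{proof}

\section{Conclusions}

We have shown that the complex rational van Diejen Hamiltonian has a complete orthonormal system of eigenfunctions, for any number of particles and for an open set of all nine couplings (Section 5).
The result covers an open part of the balanced family of \cite{SS}. In this respect the model behaves like its elliptic ancestor, and unlike the complex models of \cite{MN,BSS1}, whose spectrum is continuous.
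In the domain of Theorem \ref{E8} its spectrum has the $W(E_8)$ symmetry found in \cite{R15} for one elliptic particle.

Two steps may be useful elsewhere. Formula \eqref{smooth} gives a limit from the elliptic to the complex gamma function with two-sided bounds on the whole contour (Section 3). Combined with the estimates
of Section 4, it justifies the degeneration of multiple integrals, as we did for the interpolation kernel and its braid relation.

Several questions are not settled here. We have diagonalized $H$ and $H'$, but we have not shown that the basis can be chosen to diagonalize the higher integrals of motion as well. We have no description of the distribution
of the eigenvalues $E_n$, and we do not claim that they have no accumulation points. The inequalities \eqref{red} come from the convergence of \eqref{recr} and \eqref{braidC} and need not be sharp. Finally,
couplings with nonzero discrete parts and the sector of half-integer $m_j$, both allowed in \cite{SS}, remain to be considered.

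\end{document}
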